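\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The decay rates of eigenfunctions of magnetic relativistic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the exponential decay rates of eigenfunctions of $\mathfrak{Op}^A((m^2+|\xi|^2)^s)+V$ in dimension $d\geq2$, for fields and potentials that are $o(|x|^{-1})$ and at every real energy. Below the mass $m$ at most one rate is possible. Rates above $m$ are impossible without a field, but with a field they all occur. In fact an arbitrarily weak smooth field can produce an eigenfunction with compact support, so these operators have no unique continuation property.
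\end{abstract}

\section{Introduction}

For differential operators much more is known about the decay of eigenfunctions than upper bounds of Agmon type. Froese and Herbst \cite{FH} identified the possible exponential rates for Schr\"odinger operators. Herbst and Skibsted \cite{HS} showed that for elliptic polynomial symbols the rates solve algebraic equations, and excluded superexponential decay for suitably decaying potentials. For relativistic operators without magnetic field there are upper bounds for bound states and matching lower bounds for the ground state \cite{CMS,KL,KSS}; see \cite{MP2} for upper bounds at embedded eigenvalues. In a magnetic field we know only of upper bounds \cite{IP,HIL}. In particular, Iftimie and Purice \cite{IP} proved that eigenfunctions for discrete eigenvalues of magnetic pseudodifferential operators with analytic symbols decay like $e^{-\epsilon\jp x}$ for some $\epsilon>0$.

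In this paper we find the exact set of rates for the main example of \cite{IP}, the relativistic Schr\"odinger operator, and for its analogues of every order between $0$ and $2$. We first recall the definitions.

Let $d\geq2$, $0<s<1$ and $m\geq0$. The magnetic field $B=dA$ always has components in $BC^\infty(\R^d)$, the space of smooth functions with all derivatives bounded. The vector potential $A$ is real and smooth, with polynomially bounded derivatives. We put $\omega^A(x,y):=\exp(-i\int_{[x,y]}A)$. The gauge covariant quantization \cite{MP1,IMP} of $(m^2+|\xi|^2)^s$ is
\begin{equation}\label{P}
\begin{split}
P^Au(x)&:=\big[(m^2-\Delta)^s\big(\omega^A(x,\cdot)u\big)\big](x)\\
&=m^{2s}u(x)+\mathrm{p.v.}\int_{\R^d}\big(u(x)-\omega^A(x,y)u(y)\big)K(|x-y|)\,dy .
\end{split}
\end{equation}
The L\'evy kernel $K$ satisfies
\begin{equation}\label{K}
K(r)=e^{-mr}r^{-\beta}\,\mathsf k(1/r),\qquad |K^{(j)}(r)|\leq C_jr^{-d-2s-j},
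\end{equation}
where $\mathsf k\in C^\infty([0,\infty))$ has polynomially bounded derivatives and $\mathsf k\geq\mathsf k(0)>0$. Indeed, for $m=0$ one has $\beta=d+2s$ and $\mathsf k$ is constant. For $m>0$ the integral formula for Bessel functions gives $\beta=\frac{d+1}2+s$ and $\mathsf k(\tau)=c\int_0^\infty e^{-t}t^{\beta-1}(2m+t\tau)^{\beta-1}dt$.

For $m>0$ the operator $P^A$ is essentially self-adjoint on $\mathcal S(\R^d)$ \cite{IMP}, hence on $C_0^\infty(\R^d)$. The magnetic fractional Laplacian ($m=0$) differs from it by a bounded operator. For $V$ real and bounded we denote by $H$ the self-adjoint operator $P^A+V$.

\begin{hypothesis}\label{H1}
The potential $V$ is real and bounded, and $|B(x)|+|\nabla B(x)|+|V(x)|=o(|x|^{-1})$ as $|x|\to\infty$.
\end{hypothesis}

Under this hypothesis the eigenvalues below $m^{2s}$ are discrete, and the others lie in the essential spectrum. The \emph{decay rate} of $u\in L^2(\R^d)$ is
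\[
\mu(u):=\sup\{\mu\geq0\mid e^{\mu|x|}u\in L^2(\R^d)\}\in[0,\infty].
\]
For $0<\lambda\leq m^{2s}$ let $\mu_\lambda:=\sqrt{m^2-\lambda^{1/s}}$, and define
\[
\Sigma(\lambda):=\begin{cases}\{\mu_\lambda\}\cup[m,\infty]&\text{if }0<\lambda\leq m^{2s},\\ [m,\infty]&\text{for all other }\lambda\in\R.\end{cases}
\]

\begin{theorem}\label{T1}
Let $m>0$ and $\lambda\in\R$, assume Hypothesis \ref{H1}, and let $0\neq u\in\operatorname{Ker}(H-\lambda)$. Then
\begin{enumerate}
\item $\mu(u)\in\Sigma(\lambda)$;
\item if $B=0$, then $\mu(u)\leq m$.
\end{enumerate}
\end{theorem}

For $B=0$, a statement of the type of point 1 was anticipated in the remarks of \cite[\S1.1]{HS}, for rates below the radius of analyticity of the symbol, which here is $m$. Point 2 is elementary and is included for comparison. Our main theorem concerns what happens beyond the radius of analyticity. There the magnetic field can impose any regular profile on an eigenfunction.

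\begin{hypothesis}\label{H2}
Let $0<R\leq\infty$. The function $\Psi:[0,R)\to[3,\infty)$ is smooth, nondecreasing and constant near $0$, and it tends to $\infty$ as $r\to R$. For $r$ close to $R$:
\begin{enumerate}
\item $\Psi(r)\geq mr+r^{3/4}$ and $r\leq C\Psi(r)\leq C^2r\Psi'(r)$;
\item $|\Psi^{(k)}(r)|\leq C_k(\log\Psi(r))^{N_k}\Psi'(r)$ for every $k\geq2$.
\end{enumerate}
We put $\Psi:=\infty$ and $e^{-\Psi}:=0$ on $[R,\infty)$.
\end{hypothesis}

Only the behaviour near $R$ matters. Examples with $R=\infty$ are $\mu r$ with $\mu>m$, $mr+r^{3/4}$ when $m>0$, $r^a$ with $a>1$, and $e^r$. An example with $R<\infty$ is $e^{1/(R-r)}$.

\begin{theorem}\label{T2}
Let $m\geq0$ and $\lambda\in\R$, let $\Psi$ satisfy Hypothesis \ref{H2}, and let $0<r_0<R/2$. There exist smooth real $A$ and $V$, and $u\in\mathcal S(\R^d)$, such that $(P^A+V)u=\lambda u$ and
\begin{enumerate}
\item $u(x)=(x_1+ix_2)\,e^{-\Psi(|x|)}$ for $|x|\geq r_0$;
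\item $|\partial^\alpha A|\leq C_\alpha\jp x^{-1-|\alpha|}$ and $\partial^\alpha V=o(|x|^{-1})$ for all $\alpha$, and $V(x)=0$ for $|x|\geq R$.
\end{enumerate}
If $r_0\geq1$ and $k\in\mathbb N$ is given, one can also arrange that $|\partial^\alpha B|\leq C/r_0$ for $|\alpha|\leq k$, with $C$ depending only on $d,s,m,k$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\lambda\in\R$.
\begin{enumerate}
\item For $m>0$, the set of decay rates of eigenfunctions with eigenvalue $\lambda$, taken over all pairs $(B,V)$ satisfying Hypothesis \ref{H1}, is exactly $\Sigma(\lambda)$.
\item For $m\geq0$, every neighbourhood of $0$ in $BC^\infty$ contains a field $B=O(|x|^{-2})$ such that, for some real $V\in C_0^\infty(\R^d)$, the operator $P^A+V$ has an eigenfunction $u\in C_0^\infty(\R^d)$ with eigenvalue $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
In point 2 both $u$ and $P^Au$ vanish outside a ball. The operator $(m^2-\Delta)^s$ is \emph{antilocal}: if $u$ and $(m^2-\Delta)^su$ vanish on an open set, then $u=0$ \cite{SG,Ma,GSU}. Masuda's argument \cite{Ma} gives the same property for $\sqrt{m^2+(D-A)^2}$, where $D=-i\nabla$. So these two relativistic magnetic Hamiltonians (see \cite{Ic} for a comparison) differ qualitatively, although their difference is bounded. Antilocality is known to fail for some translation invariant L\'evy operators, for instance when the kernel is locally a polynomial \cite{BS}. In \eqref{P} the modulus of the kernel is that of the free operator, and the failure is caused by the phase alone. We do not claim that our eigenfunctions are ground states or that $V$ is small, and we do not know whether $B$ can have compact support.
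\end{remark}

The idea behind Theorem \ref{T2} is destructive interference. Let $u$ be a small dipole at the origin, and let $A=a(x)(x_1dx_2-x_2dx_1)$. To leading order, $P^Au(x)$ is proportional to
\[
K'(r)-K(r)\int_0^ra(tx/r)\,dt,\qquad r=|x|,
\]
and $a$ can be chosen to make this vanish. Exact cancellation is a nonlinear Volterra equation of the first kind for $a$, in which $r$ plays the role of time. The equation loses one angular derivative. We solve it in spaces of functions analytic in the angle, as in the abstract Cauchy--Kovalevskaya theorem \cite{Ni,Nis}. The total loss of analyticity up to $r=\infty$ is finite.

Section 2 contains two weighted estimates. Sections 3, 4 and 5 prove the three theorems in turn. Section 4 is independent of Sections 2 and 3.

\section{Two weighted estimates}

In this section and the next we assume $m>0$ and Hypothesis \ref{H1}. We write $\Pi:=D-A$ and $r:=|x|$. The operator $\Pi^2$ is essentially self-adjoint on $C_0^\infty$.

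Let $\mathcal K_\kappa$ be the set of functions $k\geq0$ such that $e^{\mu|x|}k\in L^1$ for all $\mu<\kappa$. An operator $T$ is \emph{dominated} by $k$ if $|Tf|\leq k*|f|$. If $k\in\mathcal K_\kappa$ and $\mu<\kappa$, Young's inequality gives
\begin{equation}\label{dom}
\|\jp x^je^FTf\|\leq C\|\jp x^je^Ff\|,\qquad j=0,1,
\end{equation}
uniformly over real functions $F$ with Lipschitz constant at most $\mu$.

Let $\mathfrak g_\kappa\in\mathcal K_\kappa$ be the convolution kernel of $(\kappa^2-\Delta)^{-1}$. By the diamagnetic inequality it dominates $(\Pi^2+\kappa^2)^{-1}$. By scaling, for fixed $\mu<m$ and all $\kappa\geq m$,
\begin{equation}\label{green}
\int e^{\mu|x|}\mathfrak g_\kappa\leq C\kappa^{-2},\qquad\int e^{\mu|x|}|x|\jp x^3\mathfrak g_\kappa\leq C\kappa^{-3}.
\end{equation}

The first lemma uses the approximate resolvent of Cornean and Nenciu \cite{CN}. An unweighted comparison of the two operators is in \cite{IMP}.

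\begin{lemma}\label{comp}
We have $P^A=(m^2+\Pi^2)^s+W$, where $|Wf|\leq k*(\varepsilon|f|)$ with $k\in\mathcal K_m$ and a bounded function $\varepsilon(x)=o(|x|^{-1})$.
\end{lemma}

\begin{proof}
The function $\varepsilon(y):=\sup_z(|B(z)|+|\nabla B(z)|)\jp{z-y}^{-2}$ is bounded and $o(|y|^{-1})$. Let $G_\kappa$ be the operator with kernel $\omega^A(x,y)\mathfrak g_\kappa(x-y)$. In the variable $x$ we have $\Pi\,\omega^A=\omega^A(D-\tilde A)$, where
\[
\tilde A_j=\sum_l(x_l-y_l)\int_0^1tB_{lj}(y+t(x-y))\,dt
\]
is the transversal gauge centred at $y$. Since $\tilde A\perp x-y$ and $\mathfrak g_\kappa$ is radial, $\tilde A\cdot\nabla\mathfrak g_\kappa(x-y)=0$. Hence $(\Pi^2+\kappa^2)G_\kappa=1+E_\kappa$, where $E_\kappa$ has the kernel $\omega^A\mathfrak g_\kappa(x-y)(|\tilde A|^2+i\operatorname{div}\tilde A)$. This kernel is bounded by $C|x-y|\jp{x-y}^3\mathfrak g_\kappa(x-y)\varepsilon(y)$.

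Apply the formula $\zeta^s=\frac{\sin\pi s}\pi\int_0^\infty t^{s-1}(1-t(\zeta+t)^{-1})dt$ to $m^2-\Delta$ in \eqref{P}, and also to $m^2+\Pi^2$. With $\kappa^2=m^2+t$ we obtain, on $C_0^\infty$,
\[
W=-\frac{\sin\pi s}\pi\int_0^\infty t^s(\Pi^2+\kappa^2)^{-1}E_\kappa\,dt .
\]
The bound follows from \eqref{green}, because $\int_0^\infty t^s(m^2+t)^{-5/2}dt<\infty$. Finally, $C_0^\infty$ is a core for both operators.
\end{proof}

The second lemma is a magnetic version of the commutator computation of \cite{FH}.

\begin{lemma}\label{carl}
Let $E\in\R$, $\mu_1\geq0$, $\gamma>0$ and $\mu_2:=\mu_1+\gamma$, and suppose that $\mu_1^2+E>2\gamma\mu_2$. Put $F_n:=\mu_1r+\gamma r/(1+r/n)$. There are $R_*$ and $C$, independent of $n\geq1$, such that
\[
\|e^{F_n}v\|\leq C\|r\,e^{F_n}(\Pi^2-E)v\|
\]
for every $v\in H^2_{\rm loc}$ that vanishes for $r\leq R_*$ and satisfies $e^{F_n}v,\ e^{F_n}\Pi v\in L^2$.
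\end{lemma}

\begin{proof}
Write $F=F_n$ and $w=e^Fv$. We may assume $w\in C_0^\infty$. Indeed, a cut-off at radius $\rho$ produces errors bounded by $C\rho^{-1}(|w|+|\Pi w|)$ and supported where $r\simeq\rho$, and these tend to $0$ in $L^2$ after multiplication by $r$. Below, $o(1)$ refers to $R_*\to\infty$ and is uniform in $n$. We have $\mu_1\leq F'\leq\mu_2$, $|rF''|\leq2\gamma$ and $|F'''|\leq Cr^{-2}$.

Let $\mathcal G:=x\cdot\Pi+\Pi\cdot x$ and $h:=F''-F'/r$. Then $\phi:=e^F(\Pi^2-E)v=(X+iY)w$, with the symmetric operators
\[
X=\Pi^2-F'^2-E,\qquad Y=\nabla F\cdot\Pi+\Pi\cdot\nabla F=(F'/r)\mathcal G-ih .
\]
Consequently $2\Re\jp{\phi,i\mathcal Gw}=\jp{w,i[X,\mathcal G]w}+2\Re\jp{Yw,\mathcal Gw}$, and
\begin{align*}
\jp{w,i[X,\mathcal G]w}&=4\|\Pi w\|^2+4\int rF'F''|w|^2+O\big(\|r|B|w\|\,\|\Pi w\|\big),\\
2\Re\jp{Yw,\mathcal Gw}&=2\|(F'/r)^{1/2}\mathcal Gw\|^2-2\int rh'|w|^2\geq-o(1)\|w\|^2 .
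\end{align*}
Moreover $\|\Pi w\|^2=\int(F'^2+E)|w|^2+\Re\jp{w,\phi}$. Therefore $\|\Pi w\|$ and $\|r^{-1}\mathcal Gw\|$ are at most $C(\|w\|+\|\phi\|)$. Since $r|B|=o(1)$, we arrive at
\[
\big(\mu_1^2+E-2\gamma\mu_2-o(1)\big)\|w\|^2\leq C\|r\phi\|\big(\|w\|+\|r\phi\|\big),
\]
which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}}

{\sf Point 1.} Let $f:=-(V+W)u$, so that $((m^2+\Pi^2)^s-\lambda)u=f$. Fix $\mu<m$. By Lemma \ref{comp} and \eqref{dom}, for every $\delta>0$
\begin{equation}\label{small}
\|\jp xe^Ff\|\leq C\|\jp x(|V|+\varepsilon)e^Fu\|\leq\delta\|e^Fu\|+C_\delta ,
\end{equation}
uniformly over $F$ with $F(0)=0$ and Lipschitz constant at most $\mu$.

Cauchy's formula in $\mathbb C\setminus(-\infty,0]$ gives
\begin{equation}\label{stielt}
\frac1{\zeta^s-\lambda}=\frac{c_\lambda}{\zeta-\lambda^{1/s}}+\frac{\sin\pi s}\pi\int_0^\infty\frac{t^s}{|t^se^{i\pi s}-\lambda|^2}\,\frac{dt}{\zeta+t},
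\end{equation}
where $c_\lambda=\lambda^{1/s-1}/s$ if $\lambda>0$, and the first term is absent if $\lambda\leq0$. Let $S$ be the last term evaluated at $\zeta=m^2+\Pi^2$. By \eqref{green} it is dominated by an element of $\mathcal K_m$.

If $\lambda\leq0$, then $u=Sf$. Take $\mu<m$ and $F=\min(\mu r,n)$. By \eqref{dom} and \eqref{small}, $\|e^Fu\|$ is bounded independently of $n$. Hence $\mu(u)\geq m$.

Now let $\lambda>0$ and $E:=\lambda^{1/s}-m^2$. Put $v:=j(m^2+\Pi^2)u$, where $j(\zeta)=(\zeta^s-\lambda)/(\zeta-\lambda^{1/s})$. The function $j$ is smooth for $\zeta>0$ and is $O(\zeta^{s-1})$ at infinity. So $v\in D(\Pi^2)$ and, by \eqref{stielt},
\begin{equation}\label{uv}
(\Pi^2-E)v=f,\qquad u=c_\lambda v+Sf .
\end{equation}
If $E<0$, then $u$ is the image of $f$ under an operator dominated by an element of $\mathcal K_{\mu_\lambda}$, and the preceding argument gives $\mu(u)\geq\mu_\lambda$. It therefore remains to exclude the case
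\[
\mu(u)<m\quad\text{and}\quad\mu(u)^2+E>0 .
\]

In this case we can choose $0\leq\mu_1\leq\mu(u)<\mu_2<m$ so that $e^{\mu_1r}u\in L^2$ and the condition of Lemma \ref{carl} holds. (If $\mu(u)=0$, take $\mu_1=0$.) For each $n$ we have $e^{F_n}u\in L^2$. By \eqref{small} and \eqref{uv}, $e^{F_n}f$ and $e^{F_n}v$ are in $L^2$. The usual Caccioppoli estimate then gives $e^{F_n}\Pi v\in L^2$.

Apply Lemma \ref{carl} to $v$ multiplied by a fixed cut-off that vanishes for $r\leq R_*$. With constants independent of $n$, we get $\|e^{F_n}v\|\leq C\|\jp xe^{F_n}f\|+C$. By \eqref{uv} and \eqref{small},
\[
\|e^{F_n}u\|\leq C\|\jp xe^{F_n}f\|+C\leq\tfrac12\|e^{F_n}u\|+C'.
\]
Letting $n\to\infty$ gives $e^{\mu_2r}u\in L^2$, a contradiction.

\medskip
{\sf Point 2.} We may take $A=0$. Suppose that $m<\mu<\mu(u)$. Then $\hat u$ and $(m^2+|\xi|^2)^s\hat u=((\lambda-V)u)^\wedge$ both extend holomorphically to $|\Im\xi|<\mu$. Fix $\xi'\in\R^{d-1}$ with $m^2+|\xi'|^2<\mu^2$. The function $\xi_1\mapsto(m^2+|\xi'|^2+\xi_1^2)^s$ has a branch point in the strip $|\Im\xi_1|<\mu$, so it has no meromorphic extension to that strip. Hence $\hat u(\cdot,\xi')=0$. Thus $\hat u$ vanishes on an open set, and $u=0$. \qed

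\section{Proof of Theorem \ref{T2}}

Constants may now depend on $r_0$, $\lambda$ and $\Psi$, but not on the small parameter $\epsilon\in(0,r_0/4)$. The letter $N$ denotes exponents that may change from line to line. Integrating Hypothesis \ref{H2}(2) for $k=2$ gives $\Psi'\leq C\Psi(\log\Psi)^N$. Hence, on $[0,R)$,
\begin{equation}\label{Psi}
r\leq C\Psi,\qquad|\Psi^{(k)}|\leq C_k\Psi^2,\qquad\Psi^Ne^{-\Psi}\leq C_Ne^{-mr-r^{3/4}/2}.
\end{equation}
In particular $e^{-\Psi(|x|)}\in\mathcal S(\R^d)$.

Fix a radial function $0\leq g_0\in C_0^\infty(|y|<1)$ with $\int y_2^2\,g_0\,dy=1$. Radial functions will also be regarded as functions of the radius. We take
\begin{equation}\label{ansatz}
\begin{gathered}
u=(x_1+ix_2)\,g(|x|),\qquad g(r)=\epsilon^{-d-2}g_0(r/\epsilon)+\epsilon e^{-\Psi(r)},\\
A=a(x)(x_1dx_2-x_2dx_1),\qquad a(x)=|x|^{-2}\,b\Big(|x|,\frac{x_1^2+x_2^2}{|x|^2}\Big).
\end{gathered}
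\end{equation}
The unknown is the real function $b(r,\nu)$, which will vanish for $r\leq r_0$.

Let $O_\vartheta$ be the rotation by the angle $\vartheta$ in the $(x_1,x_3)$-plane. The potential $A$ is invariant under $SO(2)\times O(d-2)$. Under this group $u$ and $P^Au$ transform like $x_1+ix_2$. So it suffices to consider the points $x=rO_\vartheta e_1$. If $d=2$, all third coordinates are read as $0$, and only $\vartheta=0$ is used in the end.

Put $\mathsf s(\tau):=\tau^{-1}\sin\tau$ and $\mathsf c(\tau):=\tau^{-2}(1-\cos\tau)$. Let $q(r):=((P^0-\lambda)u)(re_1)$, which is real.

\begin{lemma}\label{merid}
Suppose that $a\in BC^\infty$. For $x=rO_\vartheta e_1$, and with $\ell:=|re_1-y|$,
\[
(P^A-\lambda)u(x)=\cos\vartheta\Big[q(r)-r\int K(\ell)\,g(|y|)\,\mathcal B\,dy\Big].
\]
Here $\mathcal B:=y_2^2\,\bar a\,\mathsf s(\Gamma)-r\cos\vartheta\;Y\,y_2^2\,\bar a^2\,\mathsf c(\Gamma)$, with
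\[
\bar a:=\int_0^1a\big(O_\vartheta((1-t)y+tre_1)\big)dt,\qquad\Gamma:=r\cos\vartheta\;y_2\,\bar a,\qquad Y:=y_1\cos\vartheta-y_3\sin\vartheta .
\]
\end{lemma}

\begin{proof}
Since $P^0$ commutes with rotations, $(P^0-\lambda)u(x)=q(r)\cos\vartheta$. We have $\omega^A(x,O_\vartheta y)=e^{-i\Gamma}$, and so
\[
(P^A-P^0)u(x)=\mathrm{p.v.}\int K(\ell)(1-e^{-i\Gamma})(Y+iy_2)g(|y|)\,dy .
\]
The imaginary part of the integrand is odd in $y_2$. The real part equals $-r\cos\vartheta\,K(\ell)g\mathcal B$. It is integrable because $|y_2|\leq\ell$.
\end{proof}

We now split the integral. Fix a smooth function $\psi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty]$. For $r\geq r_0/2$ define
\[
g^-(r,y):=\epsilon^{-d-2}g_0(y/\epsilon)+\epsilon e^{-\Psi(|y|)}\psi\big(\Psi(r)-\Psi(|y|)\big),
\]
where the last term is $0$ for $|y|\geq R$. This function is supported in $|y|<r$, and it equals $g(|y|)$ if $r\geq R$. Put
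\begin{align*}
T[b](r,\vartheta)&:=\frac r{K(r)}\int K(\ell)\,g^-(r,y)\,\mathcal B\,dy,\\
\mathcal N(r,\vartheta)&:=\int_{|y|<R}K(\ell)\,e^{\Psi(r)-\Psi(|y|)}\big[1-\psi\big(\Psi(r)-\Psi(|y|)\big)\big]\mathcal B\,dy\qquad(r<R).
\end{align*}
Lemma \ref{merid} becomes
\begin{equation}\label{split}
(P^A-\lambda)u(x)=\cos\vartheta\big[q(r)-K(r)T[b]-\epsilon re^{-\Psi(r)}\mathcal N\big],
\end{equation}
where the last term is absent for $r\geq R$. The term $T[b](r,\cdot)$ depends only on the values of $b$ at radii not exceeding $r$. We shall solve
\begin{equation}\label{volt}
T[b]=\mathsf f,\qquad\mathsf f:=\chi\,q/K,\qquad\chi(r):=\psi(r/r_0).
\end{equation}
The term $\mathcal N$ will be absorbed in the potential.

To solve \eqref{volt} we parametrize the segment $[y,re_1]$ so that the radius along it does not depend on $r$. For $\eta=(\eta_1,\eta')\in\R^d$ with $|\eta|<r$, put
\[
p:=|\eta'|,\qquad L:=\sqrt{r^2-p^2},\qquad z(t):=re_1-\frac{L-t}r\,(L,-\eta')\quad(\eta_1\leq t\leq L).
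\]
Then $\varrho(t):=|z(t)|=\sqrt{t^2+p^2}$ and $z(L)=re_1$. The map $\eta\mapsto y:=z(\eta_1)$ is a bijection of the ball of radius $r$, and
\[
|y|=|\eta|,\qquad\ell=L-\eta_1,\qquad y_1=(\eta_1L+p^2)/r,\qquad y'=\ell\eta'/r .
\]
Polar coordinates around $re_1$ give $dy=\ell^{d-1}r^{2-d}L^{-1}d\eta$. Moreover $\ell\bar a=I$, where
\begin{equation}\label{I}
I:=\int_{\eta_1}^L\varrho^{-2}\,b(\varrho,\nu_t)\,dt,\qquad\nu_t:=\frac{(z_1\cos\vartheta-z_3\sin\vartheta)^2+z_2^2}{\varrho^2}.
\end{equation}
Substitution gives
\begin{equation}\label{T}
T[b]=\int G(r,\eta)\,\mathcal H(r,\eta,\vartheta,I)\,d\eta,
\end{equation}
with
\[
G:=\eta_2^2\,g^-(r,\eta)\,\frac{\ell^dK(\ell)}{r^{d-1}LK(r)},\qquad
\mathcal H:=I\,\mathsf s(\eta_2I\cos\vartheta)-\frac r\ell\,Y\cos\vartheta\;I^2\,\mathsf c(\eta_2I\cos\vartheta).
\]
From now on we allow complex $\vartheta$ with $|\Im\vartheta|\leq3$. We use the notation
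\[
\dd:=r^2\partial_r,\qquad M:=e^{\sqrt{|\eta|}}\,\frac r{r-|\eta|}.
\]
Up to sign, $\dd$ is the derivative with respect to $1/r$.

\begin{lemma}\label{coef}
The following estimates hold for $r\geq r_0/2$.
\begin{enumerate}
\item $\int G\,d\eta=1+O(\epsilon)$, and for all $k$ and $N$
\[
\int\sup_r\big(|\dd^kG|M^N\big)d\eta\leq C,\qquad\int\sup_r\big((|\dd G|+|\eta||G|)M^N\big)d\eta\leq C\epsilon .
\]
\item Regard $I$ as an independent complex variable with $|I|\leq C_0\jp p^{-1/2}$. For all $j,k$ there are $C,N$, depending also on $C_0$, such that $|\dd^k\partial_I^j(\mathcal H-I)|\leq C|\eta|M^N$.
\item $\dd^k(\mathsf f-\chi K'/K)=O(\epsilon)$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the algebra of functions of $(r,\eta)$ all of whose $\dd$-derivatives are bounded by constants times powers of $M$. We have
\[
\frac rL\leq M^{1/2},\quad\frac r\ell\leq M,\quad\dd\frac1r=-1,\quad\dd\frac Lr=\frac{p^2}r\cdot\frac rL,\quad\ell-r=-\eta_1-\frac{p^2/r}{1+L/r}.
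\]
So $\mathcal M$ contains $\eta_j$, $1/r$, $(L/r)^{\pm1}$, $(\ell/r)^{\pm1}$ and $\ell-r$. Since $|\ell-r|\leq|\eta|$, formula \eqref{K} shows that $K(\ell)/K(r)\in e^{m|\eta|}\mathcal M$. In the same way $K(|re_1-\eta|)/K(r)\in e^{m|\eta|}\mathcal M$.

1. For $|\eta|\leq r_0/4$, the last factor of $G$ is a smooth function of $(1/r,\eta)$ up to $1/r=0$, and it equals $1$ at $\eta=0$. This settles the part of $G$ that contains $g_0$.

On the support of the other part we have $\Psi(r)\geq\Psi(|\eta|)+1$. By \eqref{Psi} this implies $r-|\eta|\geq c\Psi(|\eta|)^{-2}$, and so $M\leq Ce^{\sqrt{|\eta|}}\Psi(|\eta|)^3$. Where the cut-off is not locally constant we have $\Psi(r)\leq\Psi(|\eta|)+2$, so its $\dd$-derivatives are bounded by powers of $\Psi(|\eta|)$. Thus this part of $|\dd^kG|M^N$ is at most
\[
C\epsilon\,e^{m|\eta|+N'\sqrt{|\eta|}}\,\Psi(|\eta|)^{N'}e^{-\Psi(|\eta|)}\leq C\epsilon\,e^{-|\eta|^{3/4}/4}.
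\]

2. We have $|\eta_2I\cos\vartheta|\leq C\sqrt{|\eta|}$. The functions $\mathsf s$, $\mathsf c$ and $(\mathsf s(\tau)-1)/\tau$ are entire of exponential type. So at this argument they are bounded, with their derivatives, by powers of $M$. It remains to note that $Y\in|\eta|\mathcal M$.

3. Only $r\geq r_0$ matters. Let $g_1(y):=\int_{|y|}^\infty tg_0(t)dt$. Then $y_1g_0=-\partial_1g_1$ and $\int g_1\,dy=1$. The contribution of $g_0$ to $q/K$ is
\[
\int\frac{K'(|re_1-y|)}{K(r)}\,\frac{r-y_1}{|re_1-y|}\;\epsilon^{-d}g_1(y/\epsilon)\,dy .
\]
The product of the two fractions is smooth in $(1/r,y)$ up to $1/r=0$, and it equals $K'(r)/K(r)$ at $y=0$. So this contribution is $K'/K+O(\epsilon)$, with all its $\dd$-derivatives.

It remains to show that $((P^0-\lambda)w)(re_1)/K(r)$ has bounded $\dd$-derivatives, where $w(y)=(y_1+iy_2)e^{-\Psi(|y|)}$. This is clear for bounded $r$. For $r\geq3$ write $w=\psi(r-|y|)w+(1-\psi(r-|y|))w$. The first piece contributes
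\[
-\int\frac{K(|re_1-y|)}{K(r)}\,\psi(r-|y|)\,y_1e^{-\Psi(|y|)}dy .
\]
On the support of this integrand $M(r,y)\leq e^{\sqrt{|y|}}(1+|y|)$, so its $\dd$-derivatives are $O(e^{-|y|^{3/4}/4})$. By \eqref{Psi}, the second piece and all its derivatives in $r$ and $y$ are $O(e^{-mr}r^{-N})$ for every $N$, uniformly in $y$. Since $P^0$ maps $BC^{k+2}$ boundedly to $BC^k$, the claim follows.
\end{proof}

Next we introduce the space in which \eqref{volt} is solved. For $\nu=\cos^2\vartheta\in\mathbb C$ put $h(\nu):=|\Im\vartheta|$. The sets $\{h\leq h_0\}$ are filled ellipses with foci $0$ and $1$ and major semi-axis $\frac12\cosh2h_0$. Let
\[
\delta(r,\nu):=1+\frac{r_0}r-h(\nu),\qquad\Omega:=\{(r,\nu)\mid r\geq r_0/2,\ \delta(r,\nu)>0\}.
\]
Thus $0<\delta\leq3$ on $\Omega$. Let $\mathcal X$ be the real Banach space of continuous functions $b$ on $\Omega$ that are holomorphic in $\nu$, real for $\nu\in[0,1]$, zero for $r\leq r_0$, and satisfy
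\[
\|b\|:=\sup_\Omega\delta^{1/2}|b|<\infty .
\]
We extend them by zero to $r<r_0/2$. If $h_1<h_2$ and $h_2\geq1/2$, the curves $h=h_1$ and $h=h_2$ are at distance $\frac12(\cosh2h_2-\cosh2h_1)\geq c(h_2-h_1)$. So Cauchy's inequality gives
\begin{equation}\label{cauchy}
|\partial_\nu b|\leq C\|b\|\,\delta^{-3/2}.
\end{equation}

\begin{lemma}\label{line}
Let $b\in\mathcal X$, $\nu=\cos^2\vartheta$, $(r,\nu)\in\Omega$ and $|\eta|<r$. Then $I$ is well defined, and
\begin{equation}\label{dI}
\dd I=\frac rL\,b(r,\nu)+J,\qquad J:=\int_{\eta_1}^L\varrho^{-2}(\partial_\nu b)(\varrho,\nu_t)\,\dd\nu_t\,dt .
\end{equation}
Moreover $|I|\leq C\|b\|\jp p^{-1/2}$ and $|J|\leq C\|b\|\,|\eta|M^3\,\delta(r,\nu)^{-1/2}$.
\end{lemma}

\begin{proof}
Write $(z_1,z_3)$ in polar coordinates, with a real angle $\varphi$. This exhibits $\nu_t$ as a convex combination of $\cos^2(\vartheta+\varphi)$, $1$ and $0$. Hence $h(\nu_t)\leq h(\nu)$. With $\delta=\delta(r,\nu)$ we get
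\[
\delta(\varrho,\nu_t)\geq\delta+r_0v,\qquad v:=\frac1\varrho-\frac1r\geq\frac{L^2-t^2}{2r^2\varrho}.
\]
So $I$ is well defined. Formula \eqref{dI} holds because $\varrho(t)$ is independent of $r$, $\dd L=r^3/L$ and $\nu_L=\nu$. The number $\nu_t$ is a quadratic form in the unit vector
\begin{equation}\label{unit}
\frac{z(t)}\varrho=\frac t\varrho\Big(\frac Lr,-\frac{\eta'}r\Big)+\frac p\varrho\Big(\frac pr,\frac Lr\,\frac{\eta'}p\Big).
\end{equation}
Thus $|\dd\nu_t|\leq C|\eta|M$, and the higher $\dd$-derivatives of $\nu_t$ are bounded by powers of $M$, uniformly in $t$. By \eqref{cauchy} it remains to prove that the integrals
\[
Q_j:=\int_{|t|\leq L,\ \varrho\geq r_0}\varrho^{-2}(\delta+v)^{-j/2}dt
\]
satisfy $Q_1\leq C\jp p^{-1/2}$ and $Q_3\leq C(r/L)^3\delta^{-1/2}$.

For $L/2\leq|t|\leq L$ we have $\varrho\geq r/2$ and $v\geq L(L-|t|)/(2r^3)$. This region contributes at most $Cr^{-1/2}$ to $Q_1$, and at most $C(r/L)\delta^{-1/2}$ to $Q_3$.

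For $|t|\leq L/2$ we have $v\geq3L^2/(8r^2\varrho)$. The contribution to $Q_1$ is at most $C(r/L)\int\varrho^{-3/2}dt$, taken over $|t|\leq L/2$, $\varrho\geq r_0$. If $L\geq r/2$, this is at most $C\jp p^{-1/2}$. If $L<r/2$, then $\varrho\geq p\geq r/2$, and it is at most $Cr^{-1/2}$. Since $\varrho\simeq p+|t|$, the contribution to $Q_3$ is at most
\[
C(r/L)^3\int_0^\infty\sigma^{-2}(\delta+1/\sigma)^{-3/2}d\sigma=2C(r/L)^3\delta^{-1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{solve}
For small $\epsilon$, equation \eqref{volt} has a smooth solution $b\in\mathcal X$. Each derivative $\dd^k\partial_\nu^jb$ is bounded on $[r_0/2,\infty)\times[0,1]$. As $\epsilon\to0$ it converges there uniformly to the corresponding derivative of $b_0:=\dd(\chi K'/K)$.
\end{proposition}

\begin{proof}
By \eqref{T} and \eqref{dI} we have $\dd T[b]=U[b]\,b+Z[b]$, where
\[
U[b]:=\int G\,\frac rL\,\partial_I\mathcal H\,d\eta,\qquad Z[b]:=\int\big((\dd G)\mathcal H+G\,\dd\mathcal H+G\,(\partial_I\mathcal H)J\big)d\eta ,
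\]
and $\dd\mathcal H$ is taken at fixed $I$. These functions are holomorphic and $\pi$-periodic in $\vartheta$, and real for real $\vartheta$. They are even in $\vartheta$, as the substitution $\eta_3\to-\eta_3$ shows. So they are holomorphic functions of $\nu=\cos^2\vartheta$. They are continuous on $\Omega$ by dominated convergence, and $Z[b]=0$ for $r\leq r_0$.

By \eqref{K}, $K'/K$ is smooth in $1/r$, so $b_0\in\mathcal X$. Let $b$ and $\tilde b$ lie in the closed unit ball around $b_0$. Note that $I$ and $J$ are linear in $b$, and that $r/L-1=O(|\eta|M^N)$. Lemmas \ref{coef} and \ref{line} give
\begin{gather*}
\sup|U[b]-1|+\|Z[b]\|+\|\dd\mathsf f-b_0\|\leq C\epsilon,\\
\sup|U[b]-U[\tilde b]|+\|Z[b]-Z[\tilde b]\|\leq C\epsilon\|b-\tilde b\| .
\end{gather*}
For small $\epsilon$ the map
\[
\Phi(b):=\frac{\dd\mathsf f-Z[b]}{U[b]}
\]
is therefore a contraction of this ball. Its fixed point satisfies $\|b-b_0\|\leq C\epsilon$ and $\dd T[b]=\dd\mathsf f$. Both $T[b]$ and $\mathsf f$ vanish for $r\leq r_0$, so \eqref{volt} holds.

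We prove by induction on $k$ that $b,\dots,\dd^kb$ exist, are continuous, and are bounded uniformly in $\epsilon$ on $\{r\geq r_0/2,\ h(\nu)\leq h_0\}$, for every $h_0<1$. For $k=0$ this follows from $\delta\geq1-h_0$. Assume it for $k$. By Cauchy's inequality it then holds for all $\nu$-derivatives too. Both $I$ and $J$ have the form
\[
\int_{\eta_1}^L\varrho^{-2}(\partial_\nu^jb)(\varrho,\nu_t)\,\phi\,dt,
\]
with $\phi$ a polynomial in the $\dd^i\nu_t$. Applying $\dd$ to such an integral gives integrals of the same form, and the boundary term $(r/L)(\partial_\nu^jb)(r,\nu)\,\phi|_{t=L}$. By \eqref{unit}, $\phi|_{t=L}\in\mathcal M$. So $\dd^{k+1}I$ and $\dd^{k+1}J$ involve at most $k$ radial derivatives of $b$, and they are bounded by $CM^N$. By Lemma \ref{coef}, $b=\Phi(b)$ has $k+1$ continuous and uniformly bounded $\dd$-derivatives. This completes the induction.

The convergence follows from these bounds and from $\|b-b_0\|\leq C\epsilon$, by interpolation in the variable $1/r$ and Cauchy's inequality in $\nu$.
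\end{proof}

We now fix $\epsilon$ and this solution $b$. Since $r\partial_r=r^{-1}\dd$, the function $a$ in \eqref{ansatz} is smooth and satisfies
\begin{equation}\label{asymb}
|\partial^\alpha a|\leq C_\alpha\jp x^{-2-|\alpha|}.
\end{equation}

\begin{lemma}\label{near}
For real $\vartheta$, every derivative $\partial_r^k\partial_\vartheta^j\mathcal N$ tends to $0$ as $r\to R$, uniformly in $\vartheta$. If $R=\infty$, it is $o(1/r)$.
\end{lemma}

\begin{proof}
Let $r$ be close to $R$. In this proof $\varrho=\varrho(r,\tau)$ is defined by $\Psi(\varrho)=\Psi(r)+\tau$ for $\tau\geq-2$, and $\sigma:=\varrho-r$. With $y=\varrho\theta$,
\begin{equation}\label{Nint}
\mathcal N=\int_{-2}^\infty e^{-\tau}\big(1-\psi(-\tau)\big)\,(\partial_\tau\sigma)\,\varrho^{d-1}\int_{S^{d-1}}K(\ell)\,\mathcal B\,d\theta\,d\tau .
\end{equation}
Put $\Lambda:=\log\Psi(r)+|\tau|$. We write $X\prec X'$ if every derivative $\partial_r^k\partial_\vartheta^jX$, taken at fixed $\tau$ and $\theta$, is bounded by $C\Lambda^NX'$, with $C,N$ depending on $j,k$.

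On the interval between $r$ and $\varrho$ we have $\log\Psi\leq\Lambda$ and $\Psi'\geq c>0$. By Hypothesis \ref{H2}(2), $\Psi'$ varies there by at most $C\Lambda^N$. So the quotient of any two of its values there is at most $C\Lambda^N$. It follows that $|\Psi^{(k)}|\leq C\Lambda^N\Psi'(\varrho)$ on this interval, and that
\begin{equation}\label{sigma}
|\sigma|\leq C\Lambda^N/\Psi'(r),\qquad\varrho\geq r/2 .
\end{equation}
We have
\[
\partial_r\sigma=\frac{\Psi'(r)}{\Psi'(\varrho)}-1=-\sigma\int_0^1\frac{\Psi''(r+t\sigma)}{\Psi'(r+\sigma)}\,dt ,
\]
and induction gives $\sigma\prec|\sigma|$. Consequently $\varrho\prec r$, $y_2\prec|y_2|$, and $\partial_\tau\sigma=1/\Psi'(\varrho)\prec\partial_\tau\sigma$. Also
\[
\ell^2=\sigma^2+r\varrho|\theta-e_1|^2\prec\ell^2 ,
\]
so that $K(\ell)\prec\ell^{-d-2s}$ by \eqref{K}.

By \eqref{asymb}, $\bar a\prec\mathfrak a:=\int_0^1\jp{(1-t)y+tre_1}^{-2}dt$. Let $p$ be the distance from the origin to the line through $y$ and $re_1$. Then $\mathfrak a\leq\pi/(\ell p)$ and $r|y_2|\leq\ell p$, so $|y_2|\mathfrak a\leq\pi/r$. If $\ell\leq r/2$ we also have $|y_2|\mathfrak a\leq4\ell/r^2$. Therefore
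\[
y_2\bar a\prec\min(1/r,\ \ell/r^2),\qquad\Gamma\prec1,\qquad\mathcal B\prec\ell^2/r^2 .
\]
Next, $\ell^{2-d-2s}\leq C|\sigma|^{-s}(r|\theta-e_1|)^{2-d-s}$, and $|\theta-e_1|^{2-d-s}$ is integrable on $S^{d-1}$. Hence
\[
\varrho^{d-1}\int_{S^{d-1}}K(\ell)\mathcal B\,d\theta\prec r^{-1-s}|\sigma|^{-s}.
\]
The function $\sigma$ increases with $\tau$. So the integral of $|\sigma|^{-s}\partial_\tau\sigma$ over a unit interval in $\tau$ is at most $C\max|\sigma|^{1-s}$, the maximum being taken over that interval. From \eqref{Nint}, \eqref{sigma} and Hypothesis \ref{H2}(1) we obtain
\[
|\partial_r^k\partial_\vartheta^j\mathcal N|\leq C(\log\Psi)^Nr^{-1-s}(\Psi')^{s-1}\leq C(\log\Psi)^Nr^{-1-s}(\Psi/r)^{s-1}.
\]
If $R<\infty$, this tends to $0$. If $R=\infty$, then $\Psi/r\geq c$, and the bound is $O(r^{-1-s}\log^Nr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The estimates on $A$ follow from \eqref{asymb}. We use Whitney's theorem \cite{Wh}: a smooth even function of $t$, possibly depending on parameters, is a smooth function of $t^2$, and its $k$-th derivative in $t^2$ is locally controlled by $2k$ derivatives in $t$.

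The function $(P^A-\lambda)u$ is smooth. Its restriction to the $(x_1,x_3)$-plane is real by Lemma \ref{merid}, and it is odd in $x_1$ and even in $x_3$. By symmetry and Whitney's theorem, $(P^A-\lambda)u$ is the product of $x_1+ix_2$ and a smooth real function. Since $g>0$ on $[0,R)$, there is a smooth real function $V$ on $|x|<R$ such that $(P^A-\lambda)u=-Vu$ there.

For $r\geq2r_0$ we have $\chi=1$. So \eqref{split} and \eqref{volt} give
\[
V=\mathcal N\quad\text{for }2r_0\leq|x|<R,\qquad\qquad(P^A-\lambda)u=0\quad\text{for }|x|\geq R .
\]
The function $\mathcal N$ is even and $\pi$-periodic in $\vartheta$. It is therefore a smooth function of $r$ and of $\cos^2\vartheta=(x_1^2+x_2^2)/|x|^2$, and the estimates of Lemma \ref{near} pass to the derivatives $\partial^\alpha V$. If $R=\infty$, this gives $\partial^\alpha V=o(|x|^{-1})$. If $R<\infty$, all derivatives of $V$ tend to $0$ at the sphere $|x|=R$, so the extension of $V$ by zero is smooth. In both cases $(P^A+V)u=\lambda u$ on $\R^d$, and $u/\epsilon$ has the form stated in point 1.

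Finally let $r_0\geq1$. By \eqref{K}, $|(r\partial_r)^jb_0|\leq C_jr_0$, with $C_j$ depending only on $d,s,m,j$. Given $k$, take $\epsilon$ small in Proposition \ref{solve}. Then $|\partial^\alpha B|\leq Cr_0|x|^{-2-|\alpha|}$ for $|\alpha|\leq k$, with $C$ depending only on $d,s,m,k$. Since $B=0$ for $|x|\leq r_0$, the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

{\sf Point 1.} By Theorem \ref{T1} it suffices to realize every element of $\Sigma(\lambda)$. The pairs $(B,V)$ given by Theorem \ref{T2} satisfy Hypothesis \ref{H1}. The profiles equal for large $r$ to $mr+r^{3/4}$, to $\mu r$ with $\mu>m$, and to $r^2$ give the rates $m$, $\mu$ and $\infty$.

For $0<\lambda<m^{2s}$ take $B=0$, a nonzero function $0\leq f\in C_0^\infty$, and $u:=(P^0-\lambda)^{-1}f\in\mathcal S$. By \eqref{stielt}, $u\geq c_\lambda\,\mathfrak g_{\mu_\lambda}*f>0$. Then $V:=-f/u$ belongs to $C_0^\infty$, and $(P^0+V)u=\lambda u$. The lower bound gives $\mu(u)\leq\mu_\lambda$, so $\mu(u)=\mu_\lambda$ by Theorem \ref{T1}.

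For $\lambda=m^{2s}$ take $B=0$ and $u:=\jp x^{-d}$. Taylor's formula and the exponential decay of $K$ give
\[
(P^0-\lambda)u(x)=\frac12\int\big(2u(x)-u(x+y)-u(x-y)\big)K(|y|)\,dy=O(\jp x^{-d-2}).
\]
So $V:=-u^{-1}(P^0-\lambda)u$ is $O(\jp x^{-2})$, and $\mu(u)=0=\mu_\lambda$.

\medskip
{\sf Point 2.} A neighbourhood of $0$ in $BC^\infty$ contains a ball of some $C^k$ norm. Apply Theorem \ref{T2} with this $k$, with $r_0$ large, with $R=3r_0$, and with $\Psi(r)=e^{1/(R-r)}$ near $R$. Then $B$ lies in the given neighbourhood and is $O(|x|^{-2})$, while $u$ and $V$ are smooth and supported in $|x|\leq R$. \qed

\begin{thebibliography}{99}\small
\bibitem{BS} D. Berger, R. L. Schilling, \emph{On the unique continuation principle for a class of translation invariant nonlocal operators}, arXiv:2604.02357.
\bibitem{CMS} R. Carmona, W. C. Masters, B. Simon, \emph{Relativistic Schr\"odinger operators: asymptotic behavior of the eigenfunctions}, J. Funct. Anal. 91 (1990), 117--142.
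\bibitem{CN} H. D. Cornean, G. Nenciu, \emph{On eigenfunction decay for two dimensional magnetic Schr\"odinger operators}, Comm. Math. Phys. 192 (1998), 671--685.
\bibitem{FH} R. Froese, I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. 87 (1982), 429--447.
\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.
\bibitem{HS} I. Herbst, E. Skibsted, \emph{Decay of eigenfunctions of elliptic PDE's}, arXiv:1306.6878.
\bibitem{HIL} F. Hiroshima, T. Ichinose, J. L\H orinczi, \emph{Probabilistic representation and fall-off of bound states of relativistic Schr\"odinger operators with spin 1/2}, Publ. RIMS 49 (2013), 189--214.
\bibitem{Ic} T. Ichinose, \emph{Magnetic relativistic Schr\"odinger operators and imaginary-time path integrals}, arXiv:1403.5889.
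\bibitem{IMP} V. Iftimie, M. M\u antoiu, R. Purice, \emph{Magnetic pseudodifferential operators}, Publ. RIMS 43 (2007), 585--623.
\bibitem{IP} V. Iftimie, R. Purice, \emph{Eigenfunctions decay for magnetic pseudodifferential operators}, arXiv preprint, May 2010.
\bibitem{KL} K. Kaleta, J. L\H orinczi, \emph{Fall-off of eigenfunctions for non-local Schr\"odinger operators with decaying potentials}, arXiv:1503.03508.
\bibitem{KSS} K. Kaleta, R. L. Schilling, P. Sztonyk, \emph{Decay of resolvent kernels and Schr\"odinger eigenstates for L\'evy operators}, arXiv:2502.20210.
\bibitem{MP1} M. M\u antoiu, R. Purice, \emph{The magnetic Weyl calculus}, J. Math. Phys. 45 (2004), 1394--1417.
\bibitem{MP2} M. M\u antoiu, R. Purice, \emph{Hardy type inequalities with exponential weights for a class of convolution operators}, Ark. Mat. 45 (2007), 83--103.
\bibitem{Ma} K. Masuda, \emph{Anti-locality of the one-half power of elliptic differential operators}, Publ. RIMS 8 (1972), 207--210.
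\bibitem{Ni} L. Nirenberg, \emph{An abstract form of the nonlinear Cauchy--Kowalewski theorem}, J. Differential Geom. 6 (1972), 561--576.
\bibitem{Nis} T. Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom. 12 (1977), 629--633.
\bibitem{SG} I. E. Segal, R. W. Goodman, \emph{Anti-locality of certain Lorentz-invariant operators}, J. Math. Mech. 14 (1965), 629--638.
\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.
\end{thebibliography}

\end{document}
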